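\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CQ}{{\mathcal{Q}}}
\newcommand{\CS}{{\mathcal{S}}}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Upper bounds for the uniform exponents of Davenport and Schmidt: a secondary term of order $n^{3/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the uniform exponents of any transcendental real number $\xi$ satisfy $\wh\omega_n(\xi)\leq 2n-cn^{3/4}$ and $1/\wh\lambda_n(\xi)\geq n/2+cn^{3/4}$ for all $n\geq n_0$, where $c>0$ and $n_0$ are absolute constants. The best secondary terms known before had order $n^{1/3}$ (Po\"els) and $n^{1/2}$ (Po\"els--Roy) respectively. The proof shows that an exponent close to the Davenport--Schmidt bound forces two exceptionally good approximations of small degree to one algebraic number, and excludes them by an inequality of Thue--Siegel type. As a consequence, we improve the exponent of approximation by algebraic integers.
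\end{abstract}

\maketitle

\tableofcontents

\section{\textbf{Introduction}}

The uniform exponents studied by Davenport and Schmidt \cite{DS} measure how far Dirichlet's theorem can be improved, at all large heights at once, for the successive powers of a real number. Let $\xi\in\BR$ be transcendental and let $n\geq2$. The exponent $\wh\omega_n(\xi)$ is the supremum of the $\omega$ such that, for every large $H$, some non-zero $P\in\BZ[X]$ of degree at most $n$, with coefficients bounded by $H$, satisfies
$$ |P(\xi)|\leq H^{-\omega}. $$
The exponent $\wh\lambda_n(\xi)$ is the supremum of the $\lambda$ such that, for every large $H$, some non-zero $(x_0,\dots,x_n)\in\BZ^{n+1}$ satisfies
$$ |x_0|\leq H,\qquad \max_{1\leq i\leq n}|x_i-x_0\xi^i|\leq H^{-\lambda}. $$
Dirichlet's theorem gives $\wh\omega_n(\xi)\geq n$ and $\wh\lambda_n(\xi)\geq1/n$. Roy \cite{Roy} showed that these inequalities can be strict for $n=2$. For $n\geq3$ the largest values of the two exponents are unknown. Davenport and Schmidt proved in 1969 that
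$$ \wh\omega_n(\xi)\leq 2n-1,\qquad 1/\wh\lambda_n(\xi)\geq\lfloor n/2\rfloor, $$
and deduced from the second bound their theorem on approximation by algebraic integers.

For fifty years these bounds were improved only by bounded amounts. We refer to Laurent \cite{Lau}, Schleischitz \cite{Sch1} and Badziahin \cite{Bad} for $1/\wh\lambda_n$, and to Bugeaud--Schleischitz \cite{BS} and Schleischitz \cite{Sch2} for $\wh\omega_n$. Po\"els and Roy \cite{PR} then obtained $1/\wh\lambda_n(\xi)\geq n/2+c'n^{1/2}$, and Po\"els \cite{Poe} obtained $\wh\omega_n(\xi)\leq2n-c'n^{1/3}$ for large $n$, in both cases with an absolute $c'>0$. Po\"els raised the possibility of replacing $n^{1/3}$ by $n^{1/2}$, if one could dispense with the irreducibility condition in his argument.

The trouble with reducible polynomials is the following. An irreducible polynomial that is very small at $\xi$ can be multiplied by successive powers of a polynomial of low degree, and the products may be small over a long range of heights. In this article we show that such a configuration must occur when either exponent is close to the Davenport--Schmidt bound, and we prove that it cannot repeat itself indefinitely. This answers the question of Po\"els and goes beyond the exponent $1/2$ for both problems.

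In the next three statements, $c>0$ and $n_0$ are absolute constants, and $\xi$ is any transcendental real number.

\begin{thm}[see Theorem \ref{omega}]\label{intro1}
For all $n\geq n_0$, we have
$$ \wh\omega_n(\xi)\leq 2n-cn^{3/4}. $$
\end{thm}

The same method applies to the dual problem.

\begin{thm}[see Theorem \ref{lambda}]\label{intro2}
For all $n\geq n_0$, we have
$$ \wh\lambda_n(\xi)\leq\frac{1}{n/2+cn^{3/4}}. $$
\end{thm}

This has an immediate application to the problem that motivated \cite{DS}. Write $H(\alpha)$ for the largest absolute value of a coefficient of the minimal polynomial of $\alpha$.

\begin{coro}[see Corollary \ref{integers}]
For all $n\geq n_0$, there are infinitely many algebraic integers $\alpha$ of degree at most $n+1$ such that
$$ |\xi-\alpha|\leq H(\alpha)^{-n/2-cn^{3/4}}. $$
\end{coro}

Section \ref{notation} fixes the notation and recalls some classical estimates. In Section \ref{thuesiegel} we prove an inequality for two algebraic approximations to an algebraic number. It is a form of the Thue--Siegel principle of Bombieri \cite{Bom}, with the dependence on the degrees that we need. Section \ref{systems} isolates the structure common to the two problems and applies this inequality to it. Theorems \ref{intro1} and \ref{intro2} are proved in Sections \ref{secomega} and \ref{seclambda}.

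We end with two comments. First, we do not improve the leading constants $2$ and $1/2$, and the true maximal values of the exponents remain unknown. If one of the Davenport--Schmidt bounds is attained up to $D$, our approximations of low degree have degree at most a constant times $D^2/n$, while the Thue--Siegel inequality excludes degrees below a constant times $\sqrt n$. This is where $3/4$ comes from. Secondly, several ingredients have a history. The passage to irreducible factors and the determinants formed from multiples of more than two polynomials are taken from \cite{Poe}. The Hankel matrices come from \cite{DS} and \cite{Lau}. For the treatment of Thue's method through the height of the whole space of auxiliary polynomials, compare \cite{BHP}.

\section{\textbf{Notation}}\label{notation}

\subsection{\textbf{The functions $h$ and $u$}}

Fix a transcendental $\xi\in\BR$ and an integer $n$. Except in Section \ref{thuesiegel}, the constants implied by $O(\cdot)$, by $\ll$ and by the word ``large'' may depend on $\xi$, on $n$ and on choices fixed once and for all, but never on the varying polynomials or heights. The constants $a,\varepsilon,c,c_1,C_1,C_2$ are absolute.

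An \emph{irreducible} polynomial means an irreducible element of $\BZ[X]$ of positive degree and with positive leading coefficient. We write $\BQ[X]_{<N}$ for the space of polynomials of degree less than $N$. For a vector or a polynomial, $\|\cdot\|$ is the sum of the absolute values of the coefficients. For non-zero $P\in\BZ[X]$ with Mahler measure $M(P)$, put
$$ h(P):=\log M(P),\qquad u(P):=-\log|P(\xi)|. $$
We call $h(P)$ the height of $P$. Both functions turn products into sums, and
$$ 0\leq h(P)\leq\log\|P\|\leq h(P)+(\deg P)\log2. $$
In particular, there are finitely many $P$ of bounded degree and height.

\begin{lem}\label{det}
Let $N\leq2n$ and let $P_1,\dots,P_N\in\BZ[X]$ be a basis of $\BQ[X]_{<N}$. Then
$$ \min_i u(P_i)\leq\sum_i h(P_i)+O(1). $$
\end{lem}

\begin{proof}
The determinant of the coefficients is a non-zero integer. It is unchanged if the constant terms are replaced by the values $P_i(\xi)$, so it is $\ll\max_i|P_i(\xi)|\prod_i\|P_i\|$.
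\end{proof}

Applied to the Sylvester matrix, this shows that coprime non-zero $P,Q\in\BZ[X]$ of degree at most $n$ satisfy
\begin{equation}\label{res}
\min\{u(P),u(Q)\}\leq(\deg Q)h(P)+(\deg P)h(Q)+O(1).
\end{equation}

We also use Liouville's inequality \cite[Proposition 3.14]{Wal}. Let $\beta_1,\beta_2$ be roots of irreducible polynomials $S_1,S_2$, and put $e:=[\BQ(\beta_1,\beta_2):\BQ]$. If $B\in\BZ[X,Y]$ does not vanish at $(\beta_1,\beta_2)$, then
\begin{equation}\label{liouville}
-\log|B(\beta_1,\beta_2)|\leq e\Big(\log\|B\|+\frac{\deg_XB}{\deg S_1}h(S_1)+\frac{\deg_YB}{\deg S_2}h(S_2)\Big).
\end{equation}

\begin{lem}\label{root}
An irreducible $P$ of degree $d\leq n$ has a root $\alpha\in\BC$ with
$$ -\log|\xi-\alpha|\geq u(P)-2d\,h(P)-O(1). $$
\end{lem}

\begin{proof}
Take a root $\alpha$ nearest to $\xi$. Then $|\xi-\alpha||P'(\alpha)|\leq2^{d-1}|P(\xi)|$, and (\ref{liouville}) gives $-\log|P'(\alpha)|\leq2d\,h(P)+O(1)$.
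\end{proof}

\subsection{\textbf{Heights of subspaces}}\label{subspaces}

For a subspace $V\subseteq\BQ^N$ of dimension $s$, let $H(V)$ be the covolume of $V\cap\BZ^N$. The following facts are standard (see \cite{Schm} and \cite[Chapter 2]{BG}).
\begin{enumerate}
\item We have $H(V)=H(V^\perp)$.
\item If $V$ is given a basis of integer vectors, then $H(V)$ is the Euclidean norm of the vector of maximal minors of this basis, divided by their greatest common divisor.
\item If non-zero algebraic vectors span $V\otimes\overline{\BQ}$, then $\log H(V)$ is at most the sum of their absolute logarithmic heights, taken with the Euclidean norm at the archimedean places.
\item (Minkowski) There are $s$ independent vectors in $V\cap\BZ^N$ whose Euclidean norms have product at most $s^{s/2}H(V)$.
\end{enumerate}

\subsection{\textbf{Hankel matrices}}

For $y=(y_0,\dots,y_N)\in\BZ^{N+1}$ with $N\leq n$, put $L(y):=\max_i|y_i-y_0\xi^i|$. If $y\neq0$ and $L(y)<1$, then $y_0\neq0$ and $\|y\|\ll|y_0|$. For $P=\sum_jp_jX^j$ and $0\leq i\leq N-\deg P$, we have
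\begin{equation}\label{contract}
\sum_jp_jy_{i+j}=y_0\xi^iP(\xi)+O(\|P\|L(y)).
\end{equation}
Let $M_k(y)$ be the matrix $(y_{i+j})$ with $0\leq i\leq k$ and $0\leq j\leq N-k$. It differs from a matrix of rank at most one by entries bounded by $L(y)$. Hence, if $L(y)<1$,
\begin{equation}\label{minors}
\text{every minor of order $s$ of $M_k(y)$ is }O(\|y\|L(y)^{s-1}).
\end{equation}

The next lemma is essentially contained in \cite{DS} and \cite{Lau}.

\begin{lem}\label{hankel}
Let $y\neq0$ satisfy $L(y)\leq e^{-t}$ with $t>0$. Suppose that the rows of $M_\kappa(y)$ are linearly dependent, where $1\leq\kappa\leq N/2$. Then there are an integer $1\leq k\leq\kappa$ and a non-zero $R\in\BZ[X]$ of degree at most $k$ such that
\begin{align}
(N-2k+2)h(R)&\leq\log\|y\|-(k-1)t+O(1),\label{hankel1}\\
u(R)&\geq(N-2k+1)h(R)+kt-O(1).\label{hankel2}
\end{align}
\end{lem}

\begin{proof}
Let $k\geq1$ be the least integer for which the rows of $M_k(y)$ are dependent. Let $R$ be the polynomial whose coefficients form a primitive relation between these rows. The rows of $M_{k-1}(y)$ span a subspace $V\subseteq\BQ^{N-k+2}$ of dimension $k$. The coefficient vectors of $X^iR$, for $0\leq i\leq N-2k+1$, are orthogonal to $V$, so they form a basis of $V^\perp$. They remain independent modulo every prime, so their maximal minors are coprime. The norm of the vector of these minors is a continuous function of $R\in\BR^{k+1}$, homogeneous of degree $N-2k+2$ and positive for $R\neq0$. With (\ref{minors}), we get
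$$ \|R\|^{N-2k+2}\ll H(V^\perp)=H(V)\ll\|y\|e^{-(k-1)t}, $$
which is (\ref{hankel1}). By (\ref{contract}), $u(R)\geq\log\|y\|+t-h(R)-O(1)$, and (\ref{hankel2}) follows.
\end{proof}

\section{\textbf{A Thue--Siegel inequality}}\label{thuesiegel}

In this section $\alpha,\beta_1,\beta_2\in\BC$ are roots of irreducible polynomials $Q,S_1,S_2$ of degrees $d,k_1,k_2$, with $Q\neq S_1$. Put $E:=\BQ(\beta_1,\beta_2)$ and $e:=[E:\BQ]$. Implied constants depend only on $d$ and on an upper bound for $|\alpha|$.

\begin{thm}\label{TS}
Let $l,r$ be integers with $k_2\leq l\leq r$ and $k_1l\leq d$. If $|\alpha-\beta_1|\leq1$ and $|\alpha-\beta_2|\leq1$, then
$$ \min\Big\{\frac r2\log\frac1{|\alpha-\beta_1|},\ \log\frac1{|\alpha-\beta_2|}\Big\}\leq\frac{dr}{l}\big(24h(Q)+5k_2h(S_1)\big)+k_1l\,h(S_2)+O(r). $$
\end{thm}

For $A\in\BQ[X,Y]$, write $A_j:=\frac1{j!}\partial^jA/\partial X^j$. Let $W_{N,l}$ be the space of $A$ with $\deg_XA<N$ and $\deg_YA<l$. The theorem rests on the following interpolation result, which takes the place of Dyson's lemma.

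\begin{prop}\label{interpolation}
Let $N,l,r,J$ be positive integers such that
$$ k_2\leq l\leq d,\qquad N\geq k_1J,\qquad lN\geq d(r+l)+e(J+l). $$
Then the following $\BQ$-linear map is surjective:
$$ W_{N,l}\longrightarrow\BQ(\alpha)^r\oplus E^J,\qquad A\longmapsto\big((A_j(\alpha,\alpha))_{0\leq j<r},\ (A_j(\beta_1,\beta_2))_{0\leq j<J}\big). $$
\end{prop}

\begin{proof}[Proof of Theorem \ref{TS}]
Take $J:=\lceil r/2\rceil$ and $N:=\lceil4dr/l\rceil$. Since $e\leq k_1k_2\leq k_1l\leq d$ and $l\leq r$, Proposition \ref{interpolation} applies. We also have $N\leq5dr/l$ and $N+l\leq6dr/l$.

Let $V\subseteq W_{N,l}$ be the subspace defined by $A_j(\alpha,\alpha)=0$ for $j<r$. Its orthogonal complement is spanned over $\overline\BQ$ by the $dr$ conjugates of the vectors $\big(\binom vj\alpha^{v-j+i}\big)_{v<N,\,i<l}$. Each of these has absolute logarithmic height at most $(N+l)h(Q)/d+O(r)$. By Section \ref{subspaces},
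$$ \log H(V)\leq r(N+l)h(Q)+O(r^2). $$
Let $V'\subseteq V$ be defined by the further conditions $A_j(\beta_1,\beta_2)=0$ for $j<J$. By Proposition \ref{interpolation}, it has codimension $eJ$ in $V$. Among the independent integer vectors of $V$ given by Minkowski's theorem, at least $eJ$ therefore lie outside $V'$. All these vectors have norm at least $1$, and $\dim V=O(r)$. Hence some $A\in\BZ[X,Y]$ in $V\setminus V'$ satisfies
$$ \log\|A\|\leq\frac{r(N+l)h(Q)}{eJ}+O(r)\leq\frac{12dr}{el}h(Q)+O(r). $$

Choose $j<J$ with $A_j(\beta_1,\beta_2)\neq0$, and let $T$ be the minimum in the theorem. The polynomial $A_j(X,\alpha)$ vanishes at $\alpha$ to order at least $r-j\geq r/2$. We bound $A_j(\beta_1,\alpha)$ by Taylor's formula in $X$, and $A_j(\beta_1,\beta_2)-A_j(\beta_1,\alpha)$ by a multiple of $|\beta_2-\alpha|$. This gives
$$ \log|A_j(\beta_1,\beta_2)|\leq\log\|A\|-T+O(r). $$
On the other hand, $\|A_j\|\leq2^N\|A\|$ and $e\leq k_1k_2$, so (\ref{liouville}) gives
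$$ -\log|A_j(\beta_1,\beta_2)|\leq e\log\|A\|+k_2Nh(S_1)+k_1l\,h(S_2)+O(r). $$
Adding the two inequalities and using $e+1\leq2e$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interpolation}]
Suppose that $\theta_j\in\BQ(\alpha)$ and $\eta_j\in E$ are such that the linear form
$$ \varphi(A):=\sum_{j<r}\mathrm{Tr}_{\BQ(\alpha)/\BQ}\big(\theta_jA_j(\alpha,\alpha)\big)+\sum_{j<J}\mathrm{Tr}_{E/\BQ}\big(\eta_jA_j(\beta_1,\beta_2)\big) $$
vanishes on $W_{N,l}$. We must show that all $\theta_j$ and $\eta_j$ are zero. For $0\leq i<l$, put $f_i(Z):=\sum_{v\geq0}\varphi(X^vY^i)Z^{-v-1}$. This series has rational coefficients and vanishes at infinity to order at least $N+1$. It is the expansion of the rational function
$$ f_i(Z)=\sum_{\iota}\iota(\alpha)^i\sum_{j<r}\frac{\iota(\theta_j)}{(Z-\iota(\alpha))^{j+1}}+\sum_{\tau}\tau(\beta_2)^i\sum_{j<J}\frac{\tau(\eta_j)}{(Z-\tau(\beta_1))^{j+1}}, $$
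where $\iota$ and $\tau$ run over the complex embeddings of $\BQ(\alpha)$ and $E$. The two sums have no pole in common, since $Q\neq S_1$.

Assume first that some $\theta_j$ is non-zero. If $\sum_ib_if_i=0$ with $b_i\in\BQ$, then the polar part at $\alpha$ shows that $\sum_ib_i\alpha^i=0$. As $l\leq d$, all $b_i$ vanish. So $f_0,\dots,f_{l-1}$ are linearly independent over $\BQ$, hence over $\BC$, and their Wronskian $w$ is non-zero. At a root of $Q$, the polar parts of the $f_i$ span a space of dimension at most one. After a constant change of basis only one function has a pole there, so $w$ has a pole of order at most $r+l-1$. At a root of $S_1$, the polar parts span a space of dimension at most $e/k_1$, so $w$ has a pole of order at most $(e/k_1)(J+l-1)$. There are no other poles, and $w$ vanishes at infinity to order at least $l(N+1)$. Thus
$$ l(N+1)\leq d(r+l-1)+e(J+l-1), $$
contrary to the hypothesis.

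Therefore all $\theta_j$ vanish. Each $f_i$ now has at most $k_1J\leq N$ poles, counted with multiplicity, so $f_i=0$. Hence $\sum_\tau\tau(\beta_2)^i\tau(\eta_j)=0$ for all $i<l$ and $j<J$, where $\tau$ runs over the embeddings fixing $\beta_1$. The corresponding $\tau(\beta_2)$ are distinct, and there are at most $k_2\leq l$ of them. By Vandermonde's determinant, all $\eta_j$ vanish.
\end{proof}

\section{\textbf{Systems of approximating polynomials}}\label{systems}

\subsection{\textbf{Definition and main property}}

Consider a family of pairs $(Q_t,R_t)$ of non-zero polynomials in $\BZ[X]$, indexed by all large real $t$. We denote by $\CQ$ the set of all $Q_t$. For $Q\in\CQ$ of large height, we put $Q^\flat:=Q_{h(Q)-1}$.

\begin{defn}\label{system}
Let $p\leq n$ and $K$ be positive integers. The family is a $(p,K)$-system if $Q_t$ is irreducible, $p-K\leq\deg Q_t\leq p$, $\deg R_t\leq K$, and the following conditions hold.
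\begin{enumerate}
\item Every non-zero $R\in\BZ[X]$ of degree at most $2K$ satisfies $u(R)\leq1.01\,p\,h(R)+O(1)$.
\item We have $h(Q_tR_t)\leq t$ and $u(Q_tR_t)\geq1.99\,pt$.
\item If $m$ is large and $F,P\in\CQ$ satisfy
$$ 0.72\,m\leq h(F^\flat)<h(F)\leq0.8\,m,\qquad0.95\,m\leq h(P)\leq m, $$
then the multiples of $F^\flat$, $F$ and $P$ lying in $\BQ[X]_{<2p-K}$ do not span this space.
\end{enumerate}
\end{defn}

For the rest of the section we fix a $(p,K)$-system and put
$$ a:=10^{-4},\qquad\delta:=K/p. $$
We assume that $\delta\leq\varepsilon$, where $\varepsilon>0$ is an absolute constant small enough for the finitely many numerical inequalities used below. In particular $p\geq1/\varepsilon$.

Conditions (1) and (2) give
\begin{equation}\label{uQt}
u(Q_t)\geq0.98\,pt+1.01\,p\,h(Q_t)-O(1).
\end{equation}
It follows that $h(Q_t)\to\infty$ as $t\to\infty$, and that
\begin{equation}\label{uQ}
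u(Q)\geq1.99\,p\,h(Q)-O(1)\qquad(Q\in\CQ).
\end{equation}

Let $\CS$ be the set of irreducible $S$ with $\deg S\leq2K$, $u(S)\geq ap\,h(S)$ and $h(S)\geq h_0$. Here $h_0>0$ is fixed so large that the term $O(1)$ in (\ref{res}) is at most $aph_0/4$. If $S\neq S'$ lie in $\CS$ and $h(S)\leq h(S')$, then (\ref{res}) and $2K\leq ap/4$ give
\begin{equation}\label{gap}
\frac{h(S)}{\deg S}\leq\frac{2h(S')}{ap}.
\end{equation}
In particular, the elements of $\CS$ have distinct heights. For $m>0$, let $S(m)$ be the element of $\CS$ of largest height not exceeding $9m$. If there is no such element, put $S(m):=1$.

\begin{lem}\label{factor}
Let $R\in\BZ[X]$ be non-zero, with $\deg R\leq2K$ and $h(R)\leq9m$. Then $R=S(m)^\nu R'R''$, where $\nu\geq0$ and $R',R''\in\BZ[X]$ satisfy
$$ h(R')\leq\frac{18m\deg R}{ap},\qquad u(R'')\leq ap\,h(R'')+O(1). $$
\end{lem}

\begin{proof}
Let $R'$ be the product, with multiplicities, of the factors of $R$ in $\CS$ other than $S(m)$. They have smaller height than $S(m)$, so (\ref{gap}) applies to each of them. What remains is an integer times a product of irreducible polynomials outside $\CS$.
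\end{proof}

Here is the main property of systems.

\begin{thm}\label{main}
There are absolute constants $c_1,C_1>0$ and arbitrarily large $m$ for which the following hold.
\begin{enumerate}
\item Every $F\in\CQ$ with $h(F)<m$ satisfies $h(F)\leq C_1\delta m$ and $u(F)\leq(1+C_1\delta)pm$.
\item We have $h(S(m))\geq c_1\sqrt p\,m/K$.
\end{enumerate}
\end{thm}

We shall deduce it from Theorem \ref{TS} and the next proposition, which is proved in Section \ref{syzygies}.

\begin{prop}\label{service}
If $m$ is the height of an element of $\CQ$ and is large, then $S(m)\neq1$ and
$$ m\leq400K\,\frac{h(S(m))}{\deg S(m)}. $$
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m$ run over the heights of elements of $\CQ$ that are large enough for Proposition \ref{service}. The proposition shows that $S(m)$ takes infinitely many values. Denote them by $S_1,S_2,\dots$ in order of increasing height, and write $k_j:=\deg S_j$ and $h_j:=h(S_j)$. Let $m_j$ be the least of these $m$ with $S(m)=S_j$. Then
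\begin{equation}\label{mj}
h_j/9\leq m_j\leq400K\,h_j/k_j.
\end{equation}
By (\ref{gap}), the sequence $h_j/k_j$ is increasing. If $j$ is large and $F\in\CQ$ has height less than $m_{j+1}$, then Proposition \ref{service}, (\ref{gap}) and (\ref{mj}) give
\begin{equation}\label{below}
h(F)\leq400K\,\frac{h_j}{k_j}\leq\frac{800\delta}{a}h_{j+1}\leq\frac{7200\delta}{a}m_{j+1}.
\end{equation}
Apply (\ref{res}) to $F$ and an element of $\CQ$ of height $m_{j+1}$. By (\ref{uQ}) the minimum is $u(F)$, so $u(F)\leq(1+7200\delta/a)pm_{j+1}+O(1)$. Thus (1) holds for $m=m_j$ and all large $j$, with $C_1=8000/a$.

We claim that
\begin{equation}\label{claim}
k_jk_{j+1}\geq a^2p/1000\qquad\text{for all large }j.
\end{equation}
Granting this, we have $k_j\geq a\sqrt p/32$ for infinitely many $j$. For these $j$, (\ref{mj}) gives (2) with $c_1=a/12800$.

Suppose that (\ref{claim}) fails for some large $j$. Put $F:=Q_{m_{j+1}-1}$, so that (\ref{below}) applies to $F$. By Lemma \ref{root}, (\ref{uQt}) and (\ref{below}), $F$ has a root $\alpha$ with
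$$ -\log|\xi-\alpha|\geq0.9\,pm_{j+1}\geq0.1\,ph_{j+1}. $$
By Lemma \ref{root} again, for $i\in\{j,j+1\}$ the polynomial $S_i$ has a root $\beta_i$ with $-\log|\xi-\beta_i|\geq\frac a2ph_i+1$. Hence
$$ -\log|\alpha-\beta_i|\geq\tfrac a2\,ph_i\qquad(i=j,\,j+1). $$
We apply Theorem \ref{TS} to $F,S_j,S_{j+1}$, with
$$ l:=\Big\lfloor\frac{ap}{8k_j}\Big\rfloor,\qquad r:=\Big\lceil\frac{2h_{j+1}}{h_j}\Big\rceil\leq\frac{3h_{j+1}}{h_j}. $$
Since $k_j\leq2K\leq ap/8$, we have $ap/16\leq k_jl\leq ap/8\leq\deg F$. The failure of (\ref{claim}) gives $k_{j+1}\leq l$, and (\ref{gap}) gives $l\leq r$. The hypotheses are therefore satisfied. The minimum in Theorem \ref{TS} is at least $\frac a2ph_{j+1}$. Dividing by $ph_{j+1}$ and using the first inequality of (\ref{below}), we obtain
$$ \frac a2\leq\frac{28800K}{k_jl}+\frac{15k_{j+1}}{l}+\frac{k_jl}{p}+O\Big(\frac1{h_j}\Big)\leq\frac{460800\,\delta}{a}+0.24\,a+\frac a8+O\Big(\frac1{h_j}\Big). $$
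This is false when $\varepsilon$ is small and $j$ is large, which proves (\ref{claim}).
\end{proof}

\subsection{\textbf{Syzygies}}\label{syzygies}

\begin{lem}\label{syzygy}
Let $F_1,F_2,P$ be distinct irreducible polynomials of degree at most $p$ and height at most $m$. Suppose that their multiples in $\BQ[X]_{<2p-K}$ do not span this space. Then
$$ GP=AF_1+BF_2 $$
for some $A,B,G\in\BZ[X]$, not all zero, of degree less than $K$ and with coefficients $O(e^{4m})$.
\end{lem}

\begin{proof}
Let $d_1,d_2,d_3$ be the three degrees and put $N:=2p-K$. The homogenised polynomials have no common zero on $\BP^1$, so they define a surjection $\bigoplus_i\CO(-d_i)\to\CO$. Its kernel is isomorphic to $\CO(-e_1)\oplus\CO(-e_2)$, with $e_1\leq e_2$ and $e_1+e_2=d_1+d_2+d_3$. By hypothesis, the map on global sections is not surjective after twisting by $\CO(N-1)$. Hence $H^1(\BP^1,\CO(N-1-e_2))\neq0$, that is, $e_2\geq N+1$. It follows that $e_1-d_i\leq2p-N-1<K$ for each $i$. The summand $\CO(-e_1)$ therefore gives a relation $(A,B,G)$ with degrees less than $K$. We scale it so that its coefficients are coprime integers.

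Since $e_2>N$, the relations whose three terms have degree at most $N$ are exactly the multiples of $(A,B,G)$ by polynomials of degree at most $N-e_1$. They form a space of dimension $N-e_1+1\geq p-2K\geq p/2$. This space is defined by at most $2p$ linear equations with integer coefficients $O(e^m)$. By Section \ref{subspaces}, it contains a non-zero integer vector of norm $O(e^{4m})$. By Gauss's lemma this vector is the product of $(A,B,G)$ and a non-zero element of $\BZ[X]$. As $h$ is additive and non-negative, the bound on the coefficients follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{service}]
It suffices to find a non-zero $R\in\BZ[X]$ with
\begin{equation}\label{goal}
\deg R\leq2K,\qquad h(R)\leq9m,\qquad u(R)\geq pm/100.
\end{equation}
Indeed, factor such an $R$ by Lemma \ref{factor}. Then $h(R')\leq36\delta m/a\leq m/1000$, and Definition \ref{system}(1) gives
$$ \frac{pm}{100}\leq1.01\,p\Big(\nu h(S(m))+\frac m{1000}\Big)+9apm+O(1). $$
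Hence $\nu h(S(m))\geq m/200$. Since $\nu\deg S(m)\leq2K$, the proposition follows.

Let $Q^{(0)}\in\CQ$ have height $m$. Put $\mu_i:=h(Q^{(i)})$ and $Q^{(i+1)}:=(Q^{(i)})^\flat$ as long as $\mu_i\geq m/2$. Note that $\mu_{i+1}\leq\mu_i-1$.

Suppose first that $\mu_{i+1}\leq0.95\,\mu_i$ for some $i$ with $\mu_i\geq m/2$. By (\ref{res}) and (\ref{uQ}), we have $u(Q^{(i+1)})\leq1.95\,p\mu_i+O(1)$. By Definition \ref{system}(2), the polynomial $R:=R_{\mu_i-1}$ then satisfies $u(R)\geq0.04\,p\mu_i-O(1)$, and (\ref{goal}) holds.

Suppose now that $\mu_{i+1}>0.95\,\mu_i$ whenever $\mu_i\geq m/2$. Let $s$ be the least index with $\mu_s\leq0.8\,m$. Then $\mu_1>0.95\,m$, $\mu_s>0.76\,m$ and $\mu_{s+1}>0.72\,m$. Put
$$ F_1:=Q^{(s+1)},\qquad F_2:=Q^{(s)},\qquad P_0:=Q^{(0)},\qquad P_1:=Q^{(1)}. $$
These four irreducible polynomials are distinct. By Definition \ref{system}(3) and Lemma \ref{syzygy}, there are non-trivial relations
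$$ G_iP_i=A_iF_1+B_iF_2\qquad(i=0,1), $$
where $A_i,B_i,G_i$ have degree less than $K$ and coefficients $O(e^{4m})$. The $F_i$ and $P_i$ have degree greater than $2K$, so none of $A_i,B_i,G_i$ is zero. Put $R:=A_0B_1-A_1B_0$. Then
$$ RF_1=B_1G_0P_0-B_0G_1P_1,\qquad RF_2=A_0G_1P_1-A_1G_0P_0. $$
We have $R\neq0$, since otherwise $P_0$ would divide $B_0G_1$. Clearly $\deg R\leq2K$ and $h(R)\leq8m+O(1)$. Evaluating the two identities at $\xi$ gives
$$ u(R)\geq\min\{u(P_0),u(P_1)\}-\min\{u(F_1),u(F_2)\}-8m-O(1). $$
The first minimum is at least $1.89\,pm-O(1)$ by (\ref{uQ}). The second is at most $1.6\,pm+O(1)$ by (\ref{res}). So (\ref{goal}) holds in this case too.
\end{proof}

\section{\textbf{Uniform polynomial approximation}}\label{secomega}

\begin{thm}\label{omega}
There are absolute constants $c>0$ and $n_0$ such that $\wh\omega_n(\xi)\leq2n-cn^{3/4}$ for all $n\geq n_0$ and all transcendental $\xi\in\BR$.
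\end{thm}

Put $D:=\lceil cn^{3/4}\rceil$, where $c$ will be chosen at the end. By increasing $n_0$, we may assume that $D/n$ is smaller than any given absolute constant. We suppose throughout this section that $\wh\omega_n(\xi)>2n-D$. For every large $t$ there is then a non-zero $P_t\in\BZ[X]$ with
\begin{equation}\label{Pt}
\deg P_t\leq n,\qquad h(P_t)\leq t,\qquad u(P_t)\geq(2n-D)t.
\end{equation}

\subsection{\textbf{Construction of a system}}

The first lemma is a form of an inequality of Bugeaud and Schleischitz \cite{BS}.

\begin{lem}\label{BSlem}
Let $k<n-D$. If all irreducible factors of a non-zero $R\in\BZ[X]$ have degree at most $k$, and $\deg R\leq n$, then $u(R)\leq(n+k)h(R)+O(1)$.
\end{lem}

\begin{proof}
We may assume that $R$ is irreducible and of large height. Put $t:=h(R)-1$. Then $R$ does not divide $P_t$, so (\ref{res}) gives
$$ \min\{(2n-D)t,\ u(R)\}\leq(n+k)h(R)+O(1). $$
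Since $n+k<2n-D$, the minimum is $u(R)$.
\end{proof}

By Lemma \ref{BSlem} and (\ref{Pt}), for large $t$ the polynomial $P_t$ has an irreducible factor $Q_t$ of degree at least $n-D$. Write $P_t=Q_tR_t$, so that $\deg R_t\leq D$. Applying the lemma to $R_t$, we get
\begin{equation}\label{precise}
u(Q_t)\geq(2n-D)t-(n+D)(t-h(Q_t))-O(1)\geq(n-2D)t+n\,h(Q_t)-O(1).
\end{equation}

\begin{prop}
The pairs $(Q_t,R_t)$ form an $(n,6D)$-system.
\end{prop}

\begin{proof}
Conditions (1) and (2) of Definition \ref{system} follow from Lemma \ref{BSlem} and (\ref{Pt}). Let $m,F,P$ be as in condition (3). Write $b:=h(F^\flat)$, $b':=h(F)$, $d_1:=\deg F^\flat$, $d_2:=\deg F$ and $N:=2n-6D$. Since $F^\flat=Q_{b'-1}$ and $F$, $P$ have height at least $b'$, (\ref{precise}) shows that
$$ \min\{u(F^\flat),u(F),u(P)\}\geq n(b+b')-2Db'-O(1)\geq n(b+b')-1.6\,Dm-O(1). $$
Put $\mu:=d_1+d_2-N\geq4D$. The $d_2-\mu$ polynomials $X^iF^\flat$ and the $d_1-\mu$ polynomials $X^iF$ of degree less than $N$ are linearly independent. If condition (3) failed, we could complete them to a basis of $\BQ[X]_{<N}$ with $\mu$ polynomials of the form $X^iP$. Lemma \ref{det} would then bound the same minimum from above by
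$$ n(b+b')-\mu(b+b'-m)+O(1)\leq n(b+b')-1.76\,Dm+O(1). $$
This is impossible for large $m$.
\end{proof}

\subsection{\textbf{End of the proof}}

\begin{proof}[Proof of Theorem \ref{omega}]
We use Section \ref{systems} with $p=n$ and $K=6D=\delta n$. Let $m$ be a large number given by Theorem \ref{main}, and put $S:=S(m)$.

Let $m/2\leq t\leq m-1$. By Theorem \ref{main}(1), $u(Q_t)\leq(1+C_1\delta)nm$. Hence (\ref{Pt}) gives
$$ u(R_t)\geq n(2t-m)-(C_1+1)\delta nm. $$
Write $R_t=S^\nu R'R''$ as in Lemma \ref{factor}, and put $g:=\nu h(S)\leq t$. We have $h(R')\leq18\delta m/a$ and $h(R'')\leq t-g$. Lemma \ref{BSlem}, applied to $S^\nu R'$, gives
$$ u(R_t)\leq(n+D)(g+h(R'))+\frac n2(t-g)+O(1)\leq\frac n2(t+g)+\Big(\frac{18}a+1\Big)\delta nm+O(1). $$
Comparing the two estimates, we find $g\geq3t-2m-C_2\delta m$ for an absolute constant $C_2$. So each interval $[3t-2m-C_2\delta m,\ t]$ contains an integer multiple of $h(S)$.

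Take $t=m-C_2\delta m$ and $t=m-5C_2\delta m$. The two intervals are
$$ [m-4C_2\delta m,\ m-C_2\delta m]\qquad\text{and}\qquad[m-16C_2\delta m,\ m-5C_2\delta m]. $$
They are disjoint, so $h(S)\leq15C_2\delta m$. With Theorem \ref{main}(2), this yields
$$ 36D^2=K^2\geq\frac{c_1}{15C_2}\,n^{3/2}. $$
This is false if $c$ is small enough and $n_0$ is large enough.
\end{proof}

\section{\textbf{Uniform simultaneous approximation}}\label{seclambda}

\begin{thm}\label{lambda}
There are absolute constants $c>0$ and $n_0$ such that $1/\wh\lambda_n(\xi)\geq n/2+cn^{3/4}$ for all $n\geq n_0$ and all transcendental $\xi\in\BR$.
\end{thm}

\begin{coro}\label{integers}
With the same constants, there are infinitely many algebraic integers $\alpha$ of degree at most $n+1$ with $|\xi-\alpha|\leq H(\alpha)^{-n/2-cn^{3/4}}$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{integers}]
By \cite[Lemma 1]{DS} (see also the introduction of \cite{PR}), for every $\tau<1+1/\wh\lambda_n(\xi)$ there are infinitely many algebraic integers $\alpha$ of degree at most $n+1$ with $|\xi-\alpha|\leq H(\alpha)^{-\tau}$.
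\end{proof}

As before, put $D:=\lceil cn^{3/4}\rceil$ and assume that $D/n$ is small. Set
$$ \sigma:=\lceil n/2\rceil+D,\qquad\sigma':=n-\sigma,\qquad p:=\lceil n/2\rceil+1000D,\qquad K:=2p-n-1. $$
Thus $\sigma-\sigma'\leq3D$ and $1999D\leq K\leq2000D$. We suppose throughout this section that $\wh\lambda_n(\xi)>1/\sigma$. Then there is $\theta>0$ such that, for every large $t$, some non-zero $x=x(t)\in\BZ^{n+1}$ satisfies
\begin{equation}\label{xt}
\log\|x\|\leq(\sigma-\theta)t,\qquad\log L(x)\leq-(1+\theta)t.
\end{equation}

\subsection{\textbf{Construction of a system}}

The second part of the next lemma is close to inequalities of Schleischitz \cite{Sch1}.

\begin{lem}\label{dual}
For large $t$, the following hold.
\begin{enumerate}
\item The multiples in $\BQ[X]_{<n+1}$ of the non-zero $P\in\BZ[X]$ with $h(P)\leq t$ and $u(P)\geq\sigma t$ do not span this space.
\item If $R\in\BZ[X]$ is non-zero, $\deg R\leq n$, and all its irreducible factors have degree at most $\sigma'$, then $u(R)\leq\sigma h(R)+O(1)$.
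\item For $\kappa\leq\sigma'$, the rows of $M_\kappa(x(t))$ are linearly independent. Moreover, $\log\|x(t)\|\geq\sigma't-O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{contract}) and (\ref{xt}), the scalar product of $x(t)$ with such a multiple $X^iP$ is an integer of size $O(e^{-\theta t})$. It is therefore zero.

(2) We may assume that $R$ is irreducible and that $t:=h(R)$ is large. By Dirichlet's theorem there is a non-zero $P$ of degree at most $\sigma+1$ with $h(P)<t$ and $u(P)\geq(\sigma+1)t-O(1)\geq\sigma t$. The polynomials $P$ and $R$ are coprime, and their degrees have sum at most $n+1$. Hence their multiples span $\BQ[X]_{<n+1}$. By (1), we must have $u(R)<\sigma t$.

(3) Suppose that the rows are dependent. Lemma \ref{hankel} gives $k\leq\sigma'$ and a polynomial $R$. By (\ref{hankel1}),
$$ (n-2k+2)h(R)\leq(\sigma-k+1)t+O(1). $$
Since $\sigma\leq n-k$, this gives $h(R)\leq t+O(1)$. By (2), $u(R)\leq(n-k)h(R)+O(1)$. Combined with (\ref{hankel2}), this gives $kt\leq(k-1)h(R)+O(1)$, a contradiction for large $t$. Thus $M_{\sigma'}(x(t))$ has a non-zero minor of order $\sigma'+1$, and the last assertion follows from (\ref{minors}).
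\end{proof}

\begin{prop}\label{dualsystem}
There exists a $(p,K)$-system.
\end{prop}

\begin{proof}
Let $t$ be large, and put $x:=x(t)$ and $\kappa:=n-p$. The matrix $M_\kappa(x)$ has $p+1$ columns, and has rank $\kappa+1$ by Lemma \ref{dual}(3). Its kernel $V$ has dimension $p-\kappa\leq2001D$. By (\ref{minors}),
$$ \log H(V)\leq(\sigma-\kappa)t+O(1)=(p-\kappa-999D)t+O(1). $$
By Minkowski's theorem, $V$ contains the coefficient vector of a non-zero $P\in\BZ[X]$ with $\deg P\leq p$ and $h(P)\leq0.501\,t$. By (\ref{contract}) and Lemma \ref{dual}(3),
$$ u(P)\geq\log\|x\|+t-h(P)-O(1)\geq\sigma't\geq1.99\,p\cdot0.501\,t. $$
Lemma \ref{dual}(2) shows that $P$ has an irreducible factor of degree greater than $\sigma'$, and $\sigma'\geq p-K$. We take this factor and its cofactor as the pair with index $0.501\,t$. Then condition (2) of Definition \ref{system} holds. Condition (1) follows from Lemma \ref{dual}(2), since $2K\leq\sigma'$ and $\sigma\leq p$.

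It remains to check condition (3). The inequality (\ref{uQ}) uses only conditions (1) and (2). It shows that $F^\flat$, $F$ and $P$ have $u\geq1.4\,pm\geq\sigma m$, and they have height at most $m$. As $2p-K=n+1$, Lemma \ref{dual}(1) concludes the proof.
\end{proof}

\subsection{\textbf{End of the proof}}

\begin{proof}[Proof of Theorem \ref{lambda}]
Apply Theorem \ref{main} to the system of Proposition \ref{dualsystem}, with $\delta=K/p$. Let $m$ be one of the large numbers that it provides, and put $F:=Q_{m-1}=\sum_jf_jX^j$. By (\ref{uQt}) and Theorem \ref{main}(1),
$$ h(F)\leq C_1\delta m,\qquad0.97\,pm\leq u(F)\leq1.1\,pm. $$
Put $t:=u(F)/\sigma'$, so that $0.97\,m\leq t\leq1.2\,m$, and let $x:=x(t)$. Define $y\in\BZ^{N+1}$ by
$$ y_i:=\sum_jf_jx_{i+j}\qquad(0\leq i\leq N:=n-\deg F). $$
By Lemma \ref{dual}(3) and (\ref{xt}),
$$ 1\ll|x_0F(\xi)|\leq e^{(\sigma-\sigma')t}\leq e^{3.6Dm},\qquad\|F\|L(x)\leq e^{-0.9m}. $$
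Hence (\ref{contract}) shows that
$$ y\neq0,\qquad\log\|y\|\leq4Dm,\qquad L(y)\leq e^{-m/2}. $$
By (\ref{minors}), all minors of order $9D+1$ of $M_{9D}(y)$ vanish. Apply Lemma \ref{hankel} to $y$, with $m/2$ in place of $t$. We obtain $1\leq k\leq9D$ and a non-zero $R$ of degree at most $k$. Since $N-2k+1\geq\sigma-K\geq n/3$, it satisfies
\begin{equation}\label{Rdual}
h(R)\leq13Dm/n,\qquad u(R)\geq(\sigma-K)h(R)+km/2-O(1).
\end{equation}
Comparing the second inequality with Lemma \ref{dual}(2), we get $h(R)\geq km/(3K)$.

We claim that $S(m)$ divides $R$. Otherwise Lemma \ref{factor} gives $R=R'R''$ with
$$ h(R')\leq\frac{18km}{ap}\leq\frac{54\delta}{a}h(R). $$
Then
$$ u(R)\leq\sigma h(R')+ap\,h(R)+O(1)\leq\frac n3h(R)+O(1), $$
which contradicts (\ref{Rdual}) for large $m$.

Therefore $h(S(m))\leq h(R)\leq13Dm/n$. With Theorem \ref{main}(2), $p\geq n/2$ and $K\leq2000D$, we obtain
$$ D^2\geq\frac{c_1}{26000\sqrt2}\,n^{3/2}. $$
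This is false if $c$ is small enough and $n_0$ is large enough. Hence $1/\wh\lambda_n(\xi)\geq\sigma\geq n/2+cn^{3/4}$.
\end{proof}

\end{document}
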